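# A short proof that harmonic functions on non-collapsed RCD spaces are asymptotically mean value harmonic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamowicz, Kijowski and Soultanis proved that harmonic functions on a non-collapsed RCD space are weakly asymptotically mean value harmonic away from the boundary. Their proof rests on the vanishing of the metric measure boundary and on the convergence of Korevaar–Schoen energies. We give a short proof that uses neither result and needs no hypothesis on the boundary. The method also gives convergence almost everywhere and in $L^2_{\rm loc}$.

## 1. Introduction

Throughout, $(X,d,m)$ is an $\mathrm{RCD}(K,N)$ space with $m=\mathcal H^N$. Integrals over subsets of $X$ are taken with respect to $m$. Put

$$
\Delta_r u(x)=\frac1{r^2\,m(B_r(x))}\int_{B_r(x)}\big(u-u(x)\big),
\qquad
\theta_r(x)=\frac{m(B_r(x))}{\omega_Nr^N}.
$$

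A function is *harmonic* if it is a continuous local minimizer of the Cheeger energy.

**Theorem 1.** *Let $\Omega\subset X$ be open and let $u$ be harmonic in $\Omega$. Then $u$ is weakly amv-harmonic, that is,*

$$
\lim_{r\to0}\int\varphi\,\Delta_ru=0\qquad\text{for every }\varphi\in\mathrm{Lip}_c(\Omega).
$$

### Previous results

Under the additional hypothesis $\Omega\cap\partial X=\varnothing$, this is the main theorem of Adamowicz, Kijowski and Soultanis [AKS, Theorem 1.1]. (Their results on Carnot groups are independent of it and are not discussed here.) They compare $\Delta_r$ with a symmetrized operator and use two substantial theorems.

1. The symmetrized operator is handled by Gigli and Tyulenev's identification of the Korevaar–Schoen energy [GTy].
2. The difference of the two operators is controlled by $|1-\theta_r|/r$, so one needs the rate $\int|1-\theta_r|=o(r)$ locally. This is the theorem of Bruè, Mondino and Semola [BMS], which settled a conjecture of Kapovitch, Lytchak and Petrunin. Its proof uses quantitative volume convergence, an $\varepsilon$-regularity theorem, and the decomposition and boundary regularity theorems of Bruè, Naber and Semola [BNS]. The rate fails at the boundary of a half-space.

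Minne and Tewodrose [MT] generalized the comparison step, but on RCD spaces they too verify its hypothesis by [BMS]. Related convergence results concern manifolds with boundary [DT], completions of Riemannian manifolds [Di], and sub-Riemannian manifolds [BJT]. I know of no earlier proof of the RCD theorem that avoids [BMS].

### What is new

We show that **no rate of convergence for $\theta_r$ is needed**. The idea is to expand $u$ at the variable point $y$ instead of the centre $x$. With $f_x=\frac12d(x,\cdot)^2$, write

$$
u(y)-u(x)=\nabla u\cdot\nabla f_x(y)+R(y).
$$

The first term has integral exactly zero over $B_r(x)$, whatever the shape of the ball: test $\Delta u=0$ against $(r^2/2-f_x)^+$. The remainder $R$ is controlled by the Hessian of $u$. Hence all the functions $\Delta_ru$ are locally dominated by one $L^2$ function, and it is enough to know that $\theta_r\to1$ almost everywhere.

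This removes [BMS], [BNS], [GTy] and the boundary hypothesis. The Taylor estimate for $R$ is proved in Section 3 from the basic facts in Section 2. Theorem 1 follows in Section 4. Section 5, which is not needed for Theorem 1, proves the following strengthening.

**Theorem 2.** *In the setting of Theorem 1, $\Delta_ru\to0$ almost everywhere and in $L^2_{\rm loc}(\Omega)$.*

## 2. Standard facts

The space $X$ is proper and geodesic, and $m$ is locally doubling with full support [S]. We use the usual first-order calculus [AGS, G1]. In particular $|\nabla d(x,\cdot)|=1$ a.e., so $|\nabla f_x|^2=2f_x$ a.e. Gradients are *local*: $\nabla v=\nabla w$ a.e. on $\{v=w\}$.

Laplacians are understood weakly. Thus $\Delta v\le L$ in an open set $U$ means that $-\int\nabla v\cdot\nabla\eta\le L\int\eta$ for all $0\le\eta\in\mathrm{Lip}_c(U)$, and harmonic functions satisfy $\Delta u=0$. Let $W^{1,2}_0(U)$ be the closure of $\mathrm{Lip}_c(U)$ in $W^{1,2}(X)$, and put

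$$
\mathcal D(U)=\{v\in W^{1,2}_{\rm loc}(U):\Delta v\in L^\infty_{\rm loc}(U)\}.
$$

**(F1) Density** (Bishop–Gromov and [DG]). For $x$ in a compact set and $r\le1$, we have $C^{-1}\le\theta_r(x)\le C$. Moreover, $\theta_r\to1$ a.e. as $r\to0$.

**(F2) Measure contraction** [S, R]. For every ball $B=B_r(x)$ with $r\le1$, there is a finite measure $\pi$ on constant-speed geodesics $\gamma:[0,1]\to B$ starting at $x$ such that

$$
(e_1)_\#\pi=m|_B,\qquad (e_t)_\#\pi\le C(K,N)\,t^{-N}m|_{B_{tr}(x)}\quad(0<t\le1).
$$

Here $e_t(\gamma)=\gamma_t$.

**(F3) Laplacian comparison** [G1]. There is $L=L(K,N)>0$ such that $\Delta f_x\le L$ in $B_2(x)$ for every $x$.

**(F4) Elliptic regularity.** Every $u\in\mathcal D(U)$ has a locally Lipschitz representative [J, Theorem 3.1]. It also has a Hessian, a symmetric tensor with $|\operatorname{Hess}u|\in L^2_{\rm loc}(U)$. For $u,g\in\mathcal D(U)$ we have $\nabla u\cdot\nabla g\in W^{1,2}_{\rm loc}(U)$ and

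$$
\operatorname{Hess}u(\nabla g,\nabla g)=\nabla g\cdot\nabla(\nabla u\cdot\nabla g)-\tfrac12\nabla u\cdot\nabla|\nabla g|^2. \tag{1}
$$

These are the consequences of Bochner's inequality in [G2, §3.3], localized by Lipschitz cut-off functions with bounded Laplacian [GM].

Facts (F2)–(F4) hold on every $\mathrm{RCD}(K,N)$ space. Non-collapsing enters only through the qualitative statement (F1). Both (F1) and (F4) are among the starting points of [BMS].

## 3. Taylor's formula

The function $f_x$ is not regular enough to be used in (1). We therefore replace it by a regular function that agrees with it along most of each geodesic from $x$. The first lemma is a variant of Gigli and Mosconi's regularization of Kantorovich potentials by an obstacle problem [GM].

**Lemma 3.** *Let $x\in X$, $f=f_x$, $U=B_1(x)$ and $0<\tau<1$. There is $g\in\mathcal D(U)$ such that $g(\gamma_t)=f(\gamma_t)$ for every geodesic $\gamma:[0,1]\to U$ starting at $x$ and every $t\le\tau$.*

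*Proof.* For $y\in U$ put $b_y=\tau f(y)-\frac{\tau}{1-\tau}f_y$. The triangle and Cauchy–Schwarz inequalities give

$$
d(x,y)^2\le\frac{d(x,z)^2}{\tau}+\frac{d(z,y)^2}{1-\tau}.
$$

This says that $b_y(z)\le f(z)$. Equality holds when $z=\gamma_t$ and $y=\gamma_{t/\tau}$. So it suffices to find $g\in\mathcal D(U)$ with $b_y\le g\le f$ for all $y\in U$.

Put $\Lambda=L/(1-\tau)$. By (F3), $\Delta f\le\Lambda$ and $\Delta b_y\ge-\Lambda$ in $U$. Let $g$ minimize the convex, continuous and coercive functional

$$
J(g)=\int_U\tfrac12|\nabla g|^2+\Lambda|g-f|+\tfrac12(g-f)^2
\qquad\text{on } f+W^{1,2}_0(U).
$$

For $\eta=(g-f)^+\in W^{1,2}_0(U)$ we have

$$
0\ge J(g)-J(g-\eta)\ge\int_U\big(\nabla f\cdot\nabla\eta+\Lambda\eta+\tfrac12\eta^2\big)\ge\tfrac12\int_U\eta^2.
$$

Next take $\eta=(b_y-g)^+$. Since $b_y\le f$, this function lies in $W^{1,2}_0(U)$, and $|g-f|=(f-b_y)+\eta$ on $\{\eta>0\}$. Hence

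$$
0\ge J(g)-J(g+\eta)\ge\int_U\big(-\nabla b_y\cdot\nabla\eta+\Lambda\eta+\tfrac12\eta^2\big)\ge\tfrac12\int_U\eta^2.
$$

Thus $b_y\le g\le f$ a.e. for each $y$. In particular $g$ is bounded.

Finally, for $\eta\in\mathrm{Lip}_c(U)$, compare $g$ with $g\pm s\eta$ and let $s\to0$. This gives

$$
\Big|\int_U\nabla g\cdot\nabla\eta\Big|\le\big(\Lambda+\|g-f\|_\infty\big)\int_U|\eta|.
$$

So $\Delta g\in L^\infty(U)$. By (F4), $g$ is continuous, and therefore $b_y\le g\le f$ everywhere in $U$. ∎

Fix a compact set $E\subset\Omega$ and $r_0\in(0,1)$ such that the closed $r_0$-neighbourhood of $E$ lies in $\Omega$. For a function or tensor $H$, define

$$
\mathcal MH(x)=\sup_{0<s\le r_0}s^{-N}\int_{B_s(x)}|H|,\qquad x\in E.
$$

By (F1) and the Hardy–Littlewood maximal theorem, $\|\mathcal MH\|_{L^2(E)}$ is at most a constant times the $L^2$ norm of $H$ on that neighbourhood.

**Lemma 4.** *Let $u\in\mathcal D(\Omega)$, $x\in E$ and $r\le r_0$, and suppose that $\mathcal M(\operatorname{Hess}u)(x)<\infty$. Put $B=B_r(x)$, $f=f_x$ and*

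$$
R=R^u_x=u-u(x)-\nabla u\cdot\nabla f.
$$

*With $\pi$ as in (F2),*

$$
R(\gamma_1)=-\int_0^1\operatorname{Hess}u(\nabla f,\nabla f)(\gamma_t)\,\frac{dt}t\qquad\text{for $\pi$-a.e. }\gamma, \tag{2}
$$

*and*

$$
\int_B|R|\le C(K,N)\,r^{N+2}\,\mathcal M(\operatorname{Hess}u)(x). \tag{3}
$$

Formula (2) is a version of the second-order differentiation formula of Gigli and Tamanini [GTa]; see also [De]. We prove it directly and do not use their theorem. Averaging a Hessian along geodesics, as in (3), goes back to Cheeger and Colding [CC].

*Proof.* By (F2), any property that holds $m$-a.e. holds at $\gamma_t$ for $(\pi\otimes dt)$-a.e. $(\gamma,t)$. Since $|\nabla f|(\gamma_t)\le tr$, (F2) also gives, for every $2$-tensor $H$,

$$
\int\!\!\int_0^1|H(\nabla f,\nabla f)|(\gamma_t)\,\frac{dt}{t}\,d\pi
\le Cr^2\int_0^1t^{1-N}\int_{B_{tr}(x)}|H|\;dt
\le Cr^{N+2}\mathcal MH(x). \tag{4}
$$

So (3) follows from (2), which we prove in three steps.

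*Step 1: first derivatives.* Let $w$ be of class $W^{1,2}$ near $\overline B$. We recall the standard argument [AGS, G1] showing that

$$
t\,(w\circ\gamma)'(t)=(\nabla w\cdot\nabla f)(\gamma_t)\qquad\text{for a.e. }(\gamma,t). \tag{5}
$$

On each time interval $[\varepsilon,1]$, the measure $\pi$ is a multiple of a test plan. Let $\ell$ be the length of $\gamma$. By the definition of weak upper gradients, every Sobolev function $v$ satisfies, for $\pi$-a.e. $\gamma$,

$$
v\circ\gamma\in W^{1,1}(\varepsilon,1),\qquad
(v\circ\gamma)'\le\ell\,|\nabla v|\circ\gamma\le\tfrac\ell2\big(1+|\nabla v|^2\big)\circ\gamma.
$$

Apply this to $v=\rho+sw$, where $\rho=d(x,\cdot)$. Since $\rho(\gamma_t)=t\ell$, we obtain

$$
s\,(w\circ\gamma)'\le\ell\big(s\,\nabla w\cdot\nabla\rho+\tfrac{s^2}2|\nabla w|^2\big)\circ\gamma.
$$

Divide by $|s|$ and let $s=\pm1/k\to0$. As $\nabla f=\rho\nabla\rho$, this gives (5).

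*Step 2: the derivative of $R$.* Fix $\tau<1$ and take $g$ from Lemma 3. By (F4), the function

$$
w=u-u(x)-\nabla u\cdot\nabla g
$$

is of class $W^{1,2}$ near $\overline B$. Let $T=B\cap\{g=f\}$. By locality, $\nabla g=\nabla f$ a.e. on $T$. Hence $w=R$ and $|\nabla g|^2=2f$ a.e. on $T$.

Both $|\nabla g|^2$ and $2f$ are Sobolev functions. A second use of locality therefore gives $\nabla|\nabla g|^2=2\nabla f$ a.e. on $T$. Now (1) reads

$$
\nabla w\cdot\nabla f=-\operatorname{Hess}u(\nabla f,\nabla f)\qquad\text{a.e. on }T.
$$

*Step 3: integration.* For $t\le\tau$ we have $\gamma_t\in T$. Since $u$ is Lipschitz on $\overline B$, it follows that $|w(\gamma_t)|=|R(\gamma_t)|=O(t)$ for a.e. $(\gamma,t)$ with $t\le\tau$. Integrating (5) from $0$ gives

$$
R(\gamma_s)=-\int_0^s\operatorname{Hess}u(\nabla f,\nabla f)(\gamma_t)\,\frac{dt}t
$$

for a.e. $(\gamma,s)$ with $s<\tau$. This identity does not involve $g$, so it holds for a.e. $(\gamma,s)$ with $s<1$.

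Let $s\to1$ through values for which it holds $\pi$-a.e. The right side converges in $L^1(\pi)$ by (4). The left side converges to $R(\gamma_1)$ in $L^1(\pi)$. Indeed, this is clear for bounded continuous functions in place of $R$, and it extends to $L^1(B)$ by density, because $(e_s)_\#\pi\le Cm|_B$ for $s\ge\frac12$. This proves (2). ∎

## 4. Proof of Theorem 1

Fix $\varphi\in\mathrm{Lip}_c(\Omega)$. Choose $r_0\in(0,1)$ so that the closed $2r_0$-neighbourhood of $\operatorname{supp}\varphi$ lies in $\Omega$. Let $E$ be the closed $r_0$-neighbourhood of $\operatorname{supp}\varphi$. By (F4),

$$
M:=\mathcal M(\operatorname{Hess}u)\in L^2(E)\subset L^1(E).
$$

For $x\in E$ and $r\le r_0$, put

$$
\psi_x(y)=\tfrac12\big(r^2-d(x,y)^2\big)^+=\psi_y(x).
$$

Then $\nabla\psi_x=-\mathbf 1_{B_r(x)}\nabla f_x$. For Lipschitz $\zeta$, testing $\Delta u$ against $\zeta\psi_x$ gives

$$
\int_{B_r(x)}\zeta\,\big(u-u(x)\big)=\int_{B_r(x)}\zeta R^u_x+\int\psi_x\,\big(\nabla\zeta\cdot\nabla u+\zeta\Delta u\big). \tag{6}
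$$

This holds for every $u\in\mathcal D(\Omega)$. We use it twice, with $\Delta u=0$.

**First take $\zeta=1$.** By (3), (6) and (F1),

$$
|\Delta_ru|\le CM\quad\text{on }E,\qquad 0<r\le r_0. \tag{7}
$$

Since $\theta_r\to1$ boundedly a.e. on $E$, dominated convergence gives

$$
\int\varphi\,(1-\theta_r)\,\Delta_ru\longrightarrow0. \tag{8}
$$

**Then take $\zeta=\varphi-\varphi(x)$.** The operator $\theta_r\Delta_r$ has a symmetric kernel. Exchanging $x$ and $y$, as in [AKS, BJT], we get

$$
-2\int\varphi\,\theta_r\Delta_ru
=\frac1{\omega_Nr^{N+2}}\int_E\int_{B_r(x)}\big(\varphi(y)-\varphi(x)\big)\big(u(y)-u(x)\big)\,dm(y)\,dm(x).
$$

On $B_r(x)$ we have $|\zeta|\le r\,\mathrm{Lip}(\varphi)$. By (6) and (3), the inner integral is therefore

$$
\int\psi_x\,\nabla\varphi\cdot\nabla u+O\big(r^{N+3}M(x)\big).
$$

Fubini's theorem now yields

$$
-2\int\varphi\,\theta_r\Delta_ru=\int\kappa_r\,\nabla\varphi\cdot\nabla u+O(r),
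$$

where

$$
\kappa_r(y)=\frac1{\omega_Nr^{N+2}}\int\psi_y=\int_0^1t^{N+1}\theta_{tr}(y)\,dt.
$$

By (F1), $\kappa_r\to1/(N+2)$ boundedly a.e. on $E$. Hence

$$
\int\varphi\,\theta_r\Delta_ru\longrightarrow-\frac1{2(N+2)}\int\nabla\varphi\cdot\nabla u=0.
$$

Adding (8) proves Theorem 1. ∎

## 5. Almost everywhere convergence

*Proof of Theorem 2.* Fix $E$ and $r_0$ as in Section 3, and choose a measure $\pi$ as in (F2) for each ball. For a symmetric $2$-tensor $H$ of class $L^2$, put

$$
T_rH(x)=\frac1{r^2m(B_r(x))}\int\!\!\int_0^1H(\nabla f_x,\nabla f_x)(\gamma_t)\,\frac{dt}t\,d\pi.
$$

By (2) and (6), $\Delta_ru=-T_r(\operatorname{Hess}u)$ wherever $\mathcal M(\operatorname{Hess}u)<\infty$. It suffices to show that $\lim_{r\to0}T_rH$ exists a.e. on $E$ for every $H$. Indeed, $\Delta_ru$ then converges a.e. in $\Omega$, and in $L^2_{\rm loc}$ by (7). The limit is zero by Theorem 1.

By (4), $|T_rH|\le C\mathcal MH$. By the maximal theorem, the tensors for which the limit exists a.e. thus form a closed subspace of $L^2$. The tensors $h\,dv\otimes dv$, with $h\in C_c(X)$ and $v\in\mathcal D(X)$ Lipschitz, span a dense subspace of the symmetric tensors [G2, §3.2]. By continuity of $h$,

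$$
T_r(h\,dv\otimes dv)(x)=h(x)\,T_r(dv\otimes dv)(x)+o(1).
$$

It remains to treat $dv\otimes dv$.

Almost every $x\in E$ is a Lebesgue point of $|\nabla v|^2$ at which $\theta_r(x)\to1$ and $\mathcal M(\operatorname{Hess}v)(x)<\infty$. Fix such a point, and subtract a constant so that $v(x)=0$. The function $w=v^2/2\in\mathcal D(X)$ satisfies

$$
\operatorname{Hess}w=dv\otimes dv+v\operatorname{Hess}v,\qquad R_x^w=vR_x^v-\tfrac12v^2.
$$

Apply (2) to $w$, and then apply (6) with $v$ in place of both $u$ and $\zeta$. Since $v=O(r)$ on $B=B_r(x)$, the estimates (3) and (4) give

$$
T_r(dv\otimes dv)(x)=\frac{1}{2r^2m(B)}\int_Bv^2+O(r)
=\frac1{2r^2m(B)}\int\psi_x|\nabla v|^2+O(r).
$$

The last expression tends to $|\nabla v|^2(x)/(2(N+2))$. ∎

**Remark.** It is asked in [AKS] whether the convergence is locally uniform. It need not be, even when $\partial X=\varnothing$. Examples of non-convergence of $\Delta_r$ appear in [Di, §6.4], and I claim no priority for the following one.

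On the flat cone $X=\mathbb R^2/\{\pm1\}$, the function $u(a,b)=a^2-b^2$ is harmonic. Let $p_r=(r/2,0)$, and let $D$ be the Euclidean disc of radius $r$ about $p_r$. Up to a null set, the ball $B_r(p_r)\subset X$ is represented by $D\cap\{a>0\}$. The function $u-u(p_r)$ has integral zero on $D$ and is negative on $D\cap\{a<0\}$. So $\Delta_ru(p_r)>0$, and by scaling this value does not depend on $r$.
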